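\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cG}{\mathfrak g}
\newcommand{\ct}{\mathfrak t}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\St}{\mathcal S t}
\newcommand{\vf}{\varphi}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

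\begin{document}

\title{Chern-Simons theory in the torus gauge\\ for links with double points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Haro and Hahn proved that the state sum arising from the Chern-Simons path integral on $\Sigma\times S^1$ in the torus gauge agrees with Turaev's shadow invariant when the link projects to disjoint null-homologous Jordan curves in $\Sigma$. We remove both restrictions. The weight of a double point is defined as the sum of the Wick diagrams of the torus gauge propagator, regularized by an $i\epsilon$-prescription. We prove that this sum converges and that the resulting state sum gives the shadow invariant for every framed colored link, in every genus, for every simple simply-connected compact group and every level. When all cycles of the projection are null-homologous, in particular for all links in $S^2\times S^1$, we also extend the quantum Racah formula from fusion coefficients to whole link diagrams.
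\end{abstract}

\section{Introduction}
\label{sec1}

Witten \cite{Wi} used the heuristic Chern-Simons path integral to attach invariants to colored links in 3-manifolds, and Reshetikhin and Turaev \cite{RT} constructed these invariants rigorously. For a link $L$ in $\Sigma\times S^1$, where $\Sigma$ is a closed connected oriented surface of genus $g$, they can be written as a finite state sum, the shadow invariant $|X_L|$ of \cite{KR,Tu2,Tu}. On these manifolds the path integral can be put into the torus gauge of Blau and Thompson \cite{BT}, and one may ask whether its evaluation leads directly to $|X_L|$.

Extending \cite{Ha4}, de Haro and Hahn reduced the torus gauge path integral heuristically to a finite sum $\St_{CS}(L)$. Their main result \cite[Theorem 5.1]{dHH} is the identity
\begin{equation}\label{eq_old}
\St_{CS}(L)=K^{2-2g}\,|X_L|,
\end{equation}
where $K$ is an explicit constant. It is proved under two assumptions: the projection of $L$ to $\Sigma$ has no double points, and each projected loop is null-homologous. Hahn later gave a simplicial version of the calculation \cite{Ha7} and treated a class of torus knots in $S^2\times S^1$ \cite{Ha9}. General links are left open in his review \cite{Ha10}.

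The main obstacle lies at the double points. There the shadow invariant contains a quantum $6j$-symbol, while the path integral produces infinitely many ill-defined Wick diagrams. In the related temporal gauge on $\bR^3$, the naive sum of these diagrams violates the Yang-Baxter equation, cf.\ \cite{MS}. (The recent comparison theorem of Costello, Francis and Gwilliam \cite{CFG} is of another kind: it is perturbative and concerns links in $\bR^3$.)

We regularize the propagator by giving the fibre direction a small imaginary component along the framing. The Wick diagrams at a double point then become ladders. Their sum $R$ is built from the propagator and the classical representations of the structure group, with no reference to quantum groups. We prove two theorems about the resulting state sums.

\begin{itemize}
\item Eq.\ \eqref{eq_old} extends to \emph{all} framed colored links in $\Sigma\times S^1$ (Theorem \ref{thm1}). Here the torus gauge field $B$ takes values in the Weyl alcove, and the edges carry certain ``admissible'' weight vectors, on which all ladders converge.

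\item The sum in \cite{dHH} has a different shape. It runs over all weight vectors and over all regular $B$ normalized at a base point, and the fusion rules arise by cancellation. This form also extends to links with double points, provided that all cycles of the projection are null-homologous (Theorem \ref{thm2}). Individual terms can now have poles, and we prove that these cancel. The hypothesis cannot simply be omitted (Example \ref{ex3}).
\end{itemize}

As in \cite{dHH}, the theorems concern state sums, and the passage from the functional integral to these sums is heuristic. We do not construct the functional integral, and we make no claim about the smearing and simplicial regularizations of \cite{Ha4,Ha7,Ha10}, which differ from ours.

Several ingredients are known. Fr\"ohlich and King \cite{FK} obtained the Knizhnik-Zamolodchikov (KZ) equation from a complex light-cone gauge on $\bR^3$, and our regularization is modelled on theirs. The description of braiding by connection matrices goes back to Tsuchiya and Kanie \cite{TK}. The recursion \eqref{eq_rec} is the trigonometric KZ equation \cite{EFK} in the form given for fusion operators in \cite{ABRR}, and $R$ is a dynamical $R$-matrix of the kind studied in \cite{EV}. For $\mathfrak{sl}_2$, relations between restricted and unrestricted lattice models which are close in spirit to Theorem \ref{thm2} appear in \cite{PS,FV}.

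Sec.\ \ref{sec2} fixes the notation and lists the results we quote. Sec.\ \ref{sec3} recalls the shadow invariant. In Sec.\ \ref{sec4} we motivate and define the state sums. The two theorems are proved in Secs.\ \ref{sec5} and \ref{sec6}, and Sec.\ \ref{sec7} lists what remains open.

\section{Algebraic preliminaries}
\label{sec2}

\subsection{Notation from Lie theory}

Let $G$ be a simple, simply-connected, compact Lie group with Lie algebra $\cG$, and let $\ct$ be the Lie algebra of a maximal torus.

\begin{itemize}
\item $\cR$, $\cR_+$, $\Lambda$, $\Lambda_+$ are the sets of real roots, positive roots, weights and dominant weights. We identify $\ct^*$ with $\ct$ by the invariant scalar product for which long roots have square length $2$, and extend this product bilinearly to $\ct_\bC$. As usual, $\rho$ is the Weyl vector, $\theta$ the highest root and $r$ the rank.

\item $\cW$ and $\cW_{\aff}$ are the Weyl group and the affine Weyl group, $P$ is the open fundamental alcove, and $\ct_{reg}=\cW_{\aff}P$. We set
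$$\delta(b):=\prod_{\alpha\in\cR_+}2\sin\pi(\alpha,b).$$

\item $V_\gamma$ is the irreducible representation with highest weight $\gamma$. Its weight space $V_\gamma[\omega]$ has dimension $m_\gamma(\omega)$, and $\exp(b)$ acts on it by $e^{2\pi i(\omega,b)}$. We write $\chi_\gamma(b):=\Tr_{V_\gamma}\exp(b)$.

\item For $\alpha\in\cR\cup\{0\}$ let $\cG_\alpha\subset\cG_\bC$ be the root space, with $\cG_0=\ct_\bC$. We set $\Omega_\alpha:=\sum_j x^j\otimes x_j$, where $(x_j)$ is a basis of $\cG_\alpha$ and $(x^j)$ is the dual basis of $\cG_{-\alpha}$. The invariant form is normalized so that $\Omega_0$ acts on a vector with weights $\omega_1,\omega_2$ by $(\omega_1,\omega_2)$. Let $\Omega:=\sum_\alpha\Omega_\alpha$.
\end{itemize}

\subsection{Results on affine Lie algebras and quantum groups}

Fix a level $k\ge1$ and let $\kappa:=k+1+(\theta,\rho)$ be the shifted level. For $\lambda\in\Lambda$ set
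$$b_\lambda:=(\lambda+\rho)/\kappa,\qquad \Delta_\lambda:=\tfrac\kappa2(b_\lambda,b_\lambda).$$
The map $\lambda\mapsto b_\lambda$ is a bijection from $\Lambda^k_+:=\{\lambda\in\Lambda_+\mid(\lambda,\theta)\le k\}$ onto $P\cap\frac1\kappa\Lambda$. With $K:=\delta(\rho/\kappa)$, the quantum dimensions and twists are
\begin{equation}\label{eq_dim}
\dim\lambda=\delta(b_\lambda)/K,\qquad v_\lambda=e^{2\pi i(\Delta_\lambda-\Delta_0)}.
\end{equation}

Let $\hat\cG$ be the affine Lie algebra, with loop variable $\zeta$. We write $\beta=[\alpha,n]$ for the degree of $\cG_\alpha\zeta^n$ and set $\beta(b):=(\alpha,b)+n$. An affine root $\beta$ is positive if and only if $\beta(b)>0$ on $P$. Let $E_1,\dots,E_r$ be the simple root vectors and let $0\ne E_0\in\cG_{-\theta}$. For $\lambda\in\Lambda^k_+$ let $\lambda_1,\dots,\lambda_r$ be the Dynkin labels and $\lambda_0:=k-(\lambda,\theta)$.

Let $\hat V_\lambda$ be the integrable module of level $k$ with highest weight $\lambda$. Its weight space lying $\beta$ below the highest weight is denoted by $\hat V_\lambda\{\beta\}$. For $\beta=[\alpha,n]$ set
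$$d_\lambda(\beta):=n+\Delta_\lambda-\Delta_{\lambda-\alpha}=\beta(b_\lambda)-\tfrac1{2\kappa}(\alpha,\alpha).$$
For $\gamma,\mu,\lambda\in\Lambda^k_+$ the space of \emph{admissible} vectors is
\begin{equation}\label{eq_adm}
H_\gamma(\mu,\lambda):=\{\xi\in V_\gamma[\mu-\lambda]\mid E_i^{\lambda_i+1}\xi=0\text{ for }0\le i\le r\}.
\end{equation}

Two modular categories have simple objects indexed by $\Lambda^k_+$ and the data \eqref{eq_dim}. One is the category $\hat\cC$ of integrable $\hat\cG$-modules \cite{HL,Hu}. The other is the category $\check\cC$ obtained from the tilting modules of the quantum group \cite{AP,Sa}. Finkelberg's theorem \cite{Fi} identifies them, apart from a few small levels which it excludes. We need this theorem only for large $k$. At every level, Theorem \ref{thm1} is proved for $\hat\cC$ and Theorem \ref{thm2} for $\check\cC$. Both hold for either category wherever the equivalence applies.

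We use the following four results.

\begin{itemize}
\item[(F1)] \cite[Cor.\ 2.6, Prop.\ 11.4, Cor.\ 10.4]{Kac}. Let $\nu\in\Lambda^k_+$.
\begin{itemize}
\item[i)] The operator $\sum_{[\alpha',n']>0}\sum_j(x^j\zeta^{-n'})(x_j\zeta^{n'})$, with $(x_j)$ a basis of $\cG_{\alpha'}$, acts on $\hat V_\nu\{\beta\}$ by $\kappa\,d_\nu(\beta)$.
\item[ii)] If $\beta\neq0$ and $\hat V_\nu\{\beta\}\ne0$, then $d_\nu(\beta)>0$.
\item[iii)] Consider the quotient of $U(\hat{\mathfrak n}_+)$ by the left ideal generated by $(E_0\zeta)^{\nu_0+1}$ and the $E_i^{\nu_i+1}$, $i\ge1$. Its part of degree $\beta$ has the same dimension as $\hat V_\nu\{\beta\}$.
\end{itemize}

\item[(F2)] \cite{FZ,FF}. For each $\xi\in H_\gamma(\mu,\lambda)$ there is a unique homogeneous intertwiner $\Phi_\xi(w)$ from $\hat V_\mu$ to the completion of $\hat V_\lambda\otimes V_\gamma$ such that
\begin{equation}\label{eq_int}
\Phi_\xi(w)\,x\zeta^n=(x\zeta^n\otimes1+w^n\,1\otimes x)\,\Phi_\xi(w),\qquad
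\langle\Phi_\xi(w)\rangle=w^{\Delta_\lambda-\Delta_\mu}\xi .
\end{equation}
Here $\langle\cdot\rangle$ is the matrix element between highest weight vectors. This identifies $H_\gamma(\mu,\lambda)$ with $\Hom_{\hat\cC}(\mu,\gamma\otimes\lambda)$, whose dimension is the fusion coefficient $N^\mu_{\gamma\lambda}$.

\item[(F3)] \cite{TK,HL,Hu}. Consider the following two subspaces of $V_{\gamma_1}\otimes V_{\gamma_2}$:
\begin{align*}
H^{\inn}&:=\bigoplus\nolimits_{\nu} H_{\gamma_1}(\nu,\lambda)\otimes H_{\gamma_2}(\mu,\nu)\cong\Hom(\mu,\gamma_2\otimes\gamma_1\otimes\lambda),\\
H^{\out}&:=\bigoplus\nolimits_{\nu'} H_{\gamma_1}(\mu,\nu')\otimes H_{\gamma_2}(\nu',\lambda)\cong\Hom(\mu,\gamma_1\otimes\gamma_2\otimes\lambda).
\end{align*}
Composition with the braiding defines $c:H^{\inn}\to H^{\out}$. For $\xi=\xi_1\otimes\xi_2\in H^{\inn}$ and $\xi'=\xi'_1\otimes\xi'_2\in H^{\out}$ set
$$F_\xi:=\langle\Phi_{\xi_1}(w_1)\Phi_{\xi_2}(w_2)\rangle,\qquad F'_{\xi'}:=\langle\Phi_{\xi'_2}(w_2)\Phi_{\xi'_1}(w_1)\rangle,$$
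and extend linearly. These series converge absolutely for $|w_1|>|w_2|$ and for $|w_2|>|w_1|$, respectively. In the region $0<\arg w_1-\arg w_2<2\pi$ the analytic continuation of $F_\xi$ is $F'_{c\xi}$.

\item[(F4)] \cite{Le,AP,Sa}. Let $J(L';\hbar)$ be the quantum group invariant, at $q=e^{2\pi i\hbar}$, of a framed link $L'\subset S^3$ colored by complex linear combinations of characters. It is multilinear in the colors and entire in $\hbar$. In bases of Lusztig's integral forms, the operator of a tangle preserves weights and has entries which are entire in $\hbar$. The positive Hopf link has the value $\chi_\lambda(\hbar\rho)\chi_\gamma(\hbar(\lambda+\rho))$. At $\hbar=1/\kappa$, $J$ is the link invariant of $\check\cC$, where a color $f$ is replaced by the combination of the $\chi_\gamma$, $\gamma\in\Lambda^k_+$, which agrees with $f$ at all $b_\lambda$, $\lambda\in\Lambda^k_+$.
\end{itemize}

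\section{The shadow invariant for general links in $\Sigma\times S^1$}
\label{sec3}

\subsection{Definition}

Let $S^1=\bR/\bZ$, with coordinate $t$, and give $\Sigma\times S^1$ the product orientation. Let $L$ be an oriented link with colors in $\Lambda^k_+$. We assume that its projection $D\subset\Sigma$ is an immersion whose only multiple points are transversal double points, and we give $L$ the horizontal framing normal to $D$. Every framed link is isotopic to one of this form.

The double points cut $D$ into edges. A loop without double points counts as one closed edge. The components of $\Sigma\setminus D$ are the faces. An edge $e$ has a color $\gamma(e)$, a face $Y^+_e$ on its left, a face $Y^-_e$ on its right, and a height increment $h_e:=\int_e dt\in\bR$.

Draw a double point $x$ with both branches pointing upwards, so that it has a left, a right, a bottom and a top sector. Branch 1 runs from right to left and branch 2 from left to right. Choose real lifts $t_1,t_2$ of their $S^1$-coordinates at $x$ such that
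$$\eta_x:=t_2-t_1\in(0,1).$$
With these lifts $x$ is a positive crossing. Each edge gets a winding number
\begin{equation}\label{eq_ne}
n_e:=t_{\rm start}(e)+h_e-t_{\rm end}(e)\in\bZ,
\end{equation}
with $n_e:=h_e$ for a closed edge. For a face $Y$ set
$$\ind(Y):=\chi(Y)-\#\{x\mid\text{the top sector of $x$ lies in }Y\}.$$
Since $\chi(D)$ is minus the number of double points, $\sum_Y\ind(Y)=2-2g$.

An area coloring $\vf$ assigns an element of $\Lambda^k_+$ to each face. Let $H_e:=\Hom(\vf(Y^+_e),\gamma(e)\otimes\vf(Y^-_e))$. Denote the colors of the left, right, bottom and top sectors at $x$ by $\mu,\lambda,\nu,\nu'$. The $(\nu',\nu)$-block $c_x$ of the braiding $c$ maps the spaces of the two incoming edges to those of the two outgoing edges. Together with the identity on closed edges, these blocks form an endomorphism $\bigotimes_xc_x$ of $\bigotimes_eH_e$. The shadow invariant is $|X_L|=\sum_\vf|X_L|^\vf$, where
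\begin{equation}\label{eq_shadow}
|X_L|^\vf:=\prod_Y(\dim\vf(Y))^{\ind(Y)}\prod_e\Bigl(\frac{v_{\vf(Y^+_e)}}{v_{\vf(Y^-_e)}}\Bigr)^{n_e}\Tr\Bigl(\bigotimes_xc_x\Bigr).
\end{equation}

This is the state sum of \cite{KR,Tu2,Tu}, rewritten for oriented diagrams. In the usual form a face contributes $(\dim\vf(Y))^{\chi(Y)}$, a double point contributes a tetrahedral graph with one crossing, and the edges are contracted with the trace pairing. The tetrahedron is a $6j$-symbol times $(v_\mu v_\lambda/v_\nu v_{\nu'})^{1/2}$. These factors and the $n_e$ make up the gleams.

To pass to \eqref{eq_shadow}, note that the tetrahedron is $\dim\mu$ times a matrix entry of $c_x$, and that the trace pairing on $e$ is $\dim\vf(Y_e^+)$ times the composition pairing. The two edges leaving $x$ have $\mu$ and $\nu'$ on their left. Hence $x$ contributes $c_x/\dim\nu'$ in total, which gives \eqref{eq_shadow}.\footnote{Without double points this is the formula of \cite{dHH}, after all face colors are replaced by their duals.}

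\subsection{Two properties and an example}
\label{subsec3.2}

Up to a factor independent of $L$, $|X_L|$ is the Reshetikhin-Turaev invariant of $(\Sigma\times S^1,L)$, cf.\ \cite[Chap.\ X]{Tu}. Adding a vertical loop of color $\gamma$ over a face $Y$ (a positively oriented fibre with the product framing) changes this invariant by inserting $\chi_\gamma(b_{\vf(Y)})$ into the sum over $\vf$.

\begin{example}
Let $D\subset S^2$ be a figure eight curve of color $\gamma$ with all $n_e=0$. The left and right faces have index $1$ and the third face has index $0$. So
$$|X_L|=\sum_{\mu,\lambda}\dim\mu\,\dim\lambda\,\Tr\bigl(c\,|\Hom(\mu,\gamma\otimes\gamma\otimes\lambda)\bigr)=v_\gamma\dim\gamma\sum_\lambda(\dim\lambda)^2,$$
as it should be for an unknot with framing $1$.
\end{example}

\section{State sums from the path integral in the presence of double points}
\label{sec4}

\subsection{Heuristic considerations}
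\label{subsec4.1}

This subsection only motivates the definitions. No proof depends on it.

In the torus gauge one writes the connection as $\check A+A_c+B\,dt$. Here $B$ is a $\ct$-valued function on $\Sigma$, $A_c$ is a $\ct$-valued 1-form on $\Sigma$, and $\check A$ contains the remaining horizontal modes. Let $\hbar=1/\kappa$. As explained in \cite[Sec.\ 4]{dHH}, the integral over $A_c$ forces $B$ to be a step function which jumps by $\hbar\omega$ across a line carrying the weight $\omega$. The sum over torus bundles puts the values of $B$ into $\hbar\Lambda$. On a line of discontinuity, the framing procedure replaces $B$ by the mean of its two values.

The integral over $\check A$ is Gaussian. If holonomies solve $\psi'=A\psi$, the covariance is $2\pi i\hbar$ times a delta function on $\Sigma$ times the kernel of $(\partial_t-\ad B)^{-1}$. It contributes only at double points. There all contractions sit at one point, and their ordering is undefined.

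Let $\partial_s$ be a vector field near $D$ which crosses every branch from left to right, so that it represents the framing. We replace $\partial_t$ by $\partial_t+i\epsilon\partial_s$. For $B=b\in P$, the operator $\partial_t+i\epsilon\partial_s-\ad b$ acts on the mode $e^{-2\pi int}\cG_\alpha$ as $i(\epsilon\partial_s-2\pi\beta(b))$, where $\beta=[\alpha,n]$. Its Green function is
$$\frac{\sgn(s)}{i\epsilon}\,e^{2\pi s\beta(b)/\epsilon}\,1_{s\beta(b)<0},$$
which tends to the original kernel as $\epsilon\to0$.

A contraction now joins the points of the two branches which lie on the same flow line of $\partial_s$. The Wick diagrams are therefore ladders. Their rungs are ordered by $u=(s_2-s_1)/\epsilon$, which sweeps out $\bR$ as $\epsilon\to0$. A rung transfers a root from one branch to the other and so changes the value of $B$ between the branches. We apply the mean value rule on the rung.

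Finally, we take the determinant factor of a face to be $\delta(B)^{\ind(Y)}$. The integer $\ind(Y)$ is the total index in $Y$ of an extension of $\partial_s$. Without double points it equals $\chi(Y)$, as in \cite{dHH}.

\subsection{The sum of the ladder diagrams}
\label{subsec4.2}

Fix two colors $\gamma_1,\gamma_2$, a number $\eta\in(0,1)$ and parameters $(b^+,\hbar)\in\ct_\bC\times\bC$, where $b^+$ is the value of $B$ in the left sector. A vector in $V_{\gamma_1}[\omega_1]\otimes V_{\gamma_2}[\omega_2]$ has
\begin{itemize}
\item the \emph{right value} $b^-:=b^+-\hbar(\omega_1+\omega_2)$,
\item the \emph{bottom value} $b^+-\hbar\omega_2$,
\item the \emph{top value} $b^+-\hbar\omega_1$.
\end{itemize}
For real $u\neq0$ the operator of one rung is
\begin{equation}\label{eq_rung}
C(u):=2\pi\hbar\,\sgn(u)\sum_{\beta=[\alpha,n]}e^{2\pi(u\beta(b_*)-in\eta)}\,\Omega_\alpha .
\end{equation}
For $u<0$ the sum runs over the positive affine roots, and $b_*$ is the mean of the bottom values before and after applying $\Omega_\alpha$. For $u>0$ it runs over the negative affine roots, and $b_*$ is the mean of the top values. Each pair $[\alpha,n]$ is counted once.

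Define diagonal operators by
$$\Gamma_\pm:=\tfrac14(b^++b^-,\omega_1-\omega_2)\pm\tfrac\hbar2(\omega_1,\omega_2).$$
Applying $\Omega_\alpha$ changes $\Gamma_{\sgn u}$ by $-(\alpha,b_*)$. Summing the geometric series in $n$, we find that $f'=Cf$ holds if and only if $F(u):=e^{2\pi u\Gamma_{\sgn u}}f(u)$ satisfies
\begin{equation}\label{eq_KZ}
\frac1{2\pi}F'=\Bigl(\Gamma_--\hbar\sum_{\alpha\in\cR_+}\Omega_\alpha-\hbar\,\frac z{1-z}\,\Omega\Bigr)F,\qquad z:=e^{2\pi(u-i\eta)} .
\end{equation}
The same equation results for both signs of $u$, because $\Gamma_+=\Gamma_-+\hbar\Omega_0$. This is the trigonometric KZ equation. Since $z\neq1$, its coefficients are real-analytic on all of $\bR$. In particular $C$ is bounded near $u=0$, and the sum of all ladders between $u$ and $u'$,
$$U(u',u):=\sum_{m\ge0}\int_{u<u_1<\dots<u_m<u'}C(u_m)\cdots C(u_1)\,du_1\cdots du_m,$$
is entire in $(b^+,\hbar)$. It is the evolution operator of $f'=Cf$.

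We now let the ends go to infinity. For a sequence of positive affine roots $\beta_j=[\alpha_j,n_j]$, $1\le j\le m$, write $\beta_1+\dots+\beta_j=[\sigma_j,N_j]$. Let $\xi$ be a weight vector with bottom value $b$, and let $\pr$ be the projection onto a product of weight spaces with top value $b'$. Set
$$d_j:=N_j+(\sigma_j,b)-\tfrac\hbar2(\sigma_j,\sigma_j),\qquad d'_j:=N_j+(\sigma_j,b')+\tfrac\hbar2(\sigma_j,\sigma_j),$$
with $d_0=d'_0=N_0=0$. For $u<0$ and $u>0$, respectively, define
\begin{align}
U(u,-\infty)\xi&:=\sum_{m\ge0}\sum_{\beta_1,\dots,\beta_m}\frac{(-\hbar)^m e^{2\pi(ud_m-iN_m\eta)}}{d_1\cdots d_m}\;\Omega_{\alpha_m}\cdots\Omega_{\alpha_1}\xi,\label{eq_in}\\
\pr U(\infty,u)&:=\sum_{m\ge0}\sum_{\beta_1,\dots,\beta_m}\frac{\hbar^m e^{-2\pi(ud'_m-iN_m\eta)}}{d'_1\cdots d'_m}\;\pr\Omega_{-\alpha_1}\cdots\Omega_{-\alpha_m}.\label{eq_out}
\end{align}
Terms in which the last factor is zero are omitted. This omission does not depend on $(b^+,\hbar)$.

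\begin{lemma}\label{lem1}
Both series converge to meromorphic functions of $(b^+,\hbar)$, which are holomorphic wherever none of their denominators vanishes. If all denominators in \eqref{eq_in} have positive real part, its sum is $\lim_{\ell\to\infty}U(u,-\ell)\xi$. If the same holds for \eqref{eq_out}, its sum is $\lim_{\ell\to\infty}\pr U(\ell,u)$.
\end{lemma}

\begin{proof}
In a non-zero term, $\sigma_j$ is a difference of weights of $V_{\gamma_2}$, so it lies in a fixed finite set. A rung with $n_j=0$ raises $\omega_2$ by a positive root, so runs of such rungs have bounded length. Hence $N_j+1\ge \varepsilon j$ for a constant $\varepsilon>0$.

On a bounded set of parameters, $d_j-N_j$ is bounded. Therefore $\operatorname{Re}d_j\ge\varepsilon j/2$ unless $[\sigma_j,N_j]$ belongs to a certain finite set. Each element of this set occurs at most once in a given ladder. After multiplication by the finitely many corresponding denominators, the sum of the norms of the terms with $m$ rungs is at most
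$$\frac{M^{m+1}}{m!}\Bigl(\sum_{[\alpha,n]>0}e^{2\pi un}\|\Omega_\alpha\|\Bigr)^m$$
for some constant $M$. This proves the first assertion.

The $j$-th rung has $\beta_j(b_*)=d_j-d_{j-1}$. So $U(u,-\ell)\xi$ is the series \eqref{eq_in} with $e^{2\pi ud_m}/(d_1\cdots d_m)$ replaced by
$$(2\pi)^m e^{2\pi ud_m}\int_{-\ell<u_1<\dots<u_m<u}\ \prod_{j=1}^m e^{-2\pi d_j(u_{j+1}-u_j)}\,du_1\cdots du_m,$$
where $u_{m+1}:=u$. If all $\operatorname{Re}d_j>0$, dominated convergence and the bound above give the limit. The proof for \eqref{eq_out} is the same, with the rungs numbered from the top.
\end{proof}

The \emph{crossing operator} is
\begin{equation}\label{eq_R}
R:=U(\infty,1)\,U(1,-1)\,U(-1,-\infty).
\end{equation}
Where the relevant denominators have positive real part, $\pr R\,\xi=\lim_{\ell\to\infty}\pr U(\ell,-\ell)\xi$. A denominator with $\sigma_j=0$ is a positive integer, and all others depend on $b^+$. So $R$ restricts to a meromorphic function of $b^+$ for every fixed $\hbar$.

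\subsection{Definition of the state sums}
\label{subsec4.3}

Fix a face $Y_0$. Let $\cA$ be the finite set of maps $a$ from the set of faces to $\Lambda$ such that $a(Y_0)=0$ and $\omega_e:=a(Y^+_e)-a(Y^-_e)$ is a weight of $V_{\gamma(e)}$ for every $e$. For $a\in\cA$ and $(b,\hbar)\in\ct_\bC\times\bC$ consider the step function $B:=b+\hbar a$.

At a double point $x$, take $\eta=\eta_x$ and let $b^+$ be the value of $B$ in the left sector. Let $R_x$ be the block of $R$ from the weight spaces of the incoming edges to those of the outgoing edges. The weight of $B$ is
\begin{equation}\label{eq_I}
I_a(b,\hbar):=\prod_Y\delta(B(Y))^{\ind(Y)}\prod_e e^{\pi i h_e(\omega_e,\,B(Y^+_e)+B(Y^-_e))}\ \Tr\Bigl(\bigotimes_xR_x\Bigr).
\end{equation}
The trace is taken on $\bigotimes_eV_{\gamma(e)}[\omega_e]$.

Now let $\hbar=1/\kappa$, let $\vf$ be an area coloring and let $B(Y)=b_{\vf(Y)}$. Lemmas \ref{lem2} and \ref{lem3} below show that the $R_x$ are finite on admissible vectors and map them to admissible vectors. We define $I^{\adm}(\vf)$ by the right-hand side of \eqref{eq_I}, with the trace taken on the subspace $\bigotimes_eH_{\gamma(e)}(\vf(Y^+_e),\vf(Y^-_e))$. The \emph{torus gauge state sum} is
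\begin{equation}\label{eq_St}
\St(L):=\sum_\vf I^{\adm}(\vf).
\end{equation}

\begin{remark}\label{rem1}
Under the two assumptions of \cite{dHH}, the trace in \eqref{eq_I} is $\prod_em_{\gamma(e)}(\omega_e)$. The sum $\St_{CS}(L)$ is then exactly the sum of the $I_a(b,1/\kappa)$ over all $b\in P\cap\frac1\kappa\Lambda$ and all $a$ for which $B$ takes values in $\ct_{reg}$. (The square root of the determinant in \cite{dHH} is to be read as $\delta$, as in the proof given there.) By the quantum Racah formula it equals $\St(L)$.
\end{remark}

\begin{remark}
The admissibility condition \eqref{eq_adm} can be read off from the Wick diagrams. Suppose $\xi_1\otimes\xi_2$ has bottom value $b_\nu$ and $E_i^{\nu_i+1}\xi_2\ne0$. The ladder made of $\nu_i+1$ rungs of the $i$-th simple affine root has last denominator $0$, so its integral diverges as $\ell\to\infty$. This ladder moves the value of $B$ between the branches to its mirror image in the $i$-th wall of $P$. Admissibility thus extends the condition ``$B$ stays in $P$'' from the faces to the intermediate states.
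\end{remark}

\section{Equivalence of the two state sums for general links}
\label{sec5}

\begin{theorem}\label{thm1}
Let $G$ be a simple, simply-connected, compact Lie group, let $k\ge1$, and let $L$ be any framed colored link in $\Sigma\times S^1$, in the position described in Sec.\ \ref{sec3}. Then $I^{\adm}(\vf)=K^{2-2g}|X_L|^\vf$ for every area coloring $\vf$. In particular,
$$\St(L)=K^{2-2g}\,|X_L| .$$
\end{theorem}

Thus $\St(L)$ is an isotopy invariant, and $\St(L)/\St(\emptyset)$ is the normalized Reshetikhin-Turaev invariant.

The proof rests on two lemmas. In both of them $\hbar=1/\kappa$ and $b^+=b_\mu$. We fix $\mu,\nu,\lambda\in\Lambda^k_+$ and a vector
$$\xi=\xi_1\otimes\xi_2\in H_{\gamma_1}(\nu,\lambda)\otimes H_{\gamma_2}(\mu,\nu).$$
It has bottom value $b_\nu$ and right value $b_\lambda$. We let $\pr$ be the projection onto a product of weight spaces whose top value lies in $P$.

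\begin{lemma}\label{lem2}
If $\Omega_{\alpha_m}\cdots\Omega_{\alpha_1}\xi\neq0$, then $\hat V_\nu\{\beta_1+\dots+\beta_m\}\ne0$. All denominators in \eqref{eq_in} and \eqref{eq_out} are positive. Hence $\pr R\,\xi$ is finite and equals $\lim_{\ell\to\infty}\pr U(\ell,-\ell)\xi$.
\end{lemma}

\begin{proof}
Let $\hat{\mathfrak n}_+$ act on $V_{\gamma_2}$ by setting $\zeta=1$. By admissibility, the left ideal in (F1)\,iii) annihilates $\xi_2$. If $\hat V_\nu\{\beta\}=0$, every element of $U(\hat{\mathfrak n}_+)$ of degree $\beta$ lies in this ideal. This gives the first assertion.

In a non-zero ladder every initial segment is non-zero. So $d_j=d_\nu(\beta_1+\dots+\beta_j)>0$ by (F1)\,ii). For the other series, $d'_j\ge(\beta_1+\dots+\beta_j)(b')>0$, because $b'\in P$ and $\hbar>0$. Now apply Lemma \ref{lem1}.
\end{proof}

Let $t_2-t_1=\eta$. Define operators $p_{\inn}$ on $H^{\inn}$ and $p_{\out}$ on $H^{\out}$ which act on the summands $\nu$ and $\nu'$ by
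$$p_{\inn}=e^{2\pi i[t_1(\Delta_\nu-\Delta_\lambda)+t_2(\Delta_\mu-\Delta_\nu)]},\qquad
p_{\out}=e^{2\pi i[t_1(\Delta_\mu-\Delta_{\nu'})+t_2(\Delta_{\nu'}-\Delta_\lambda)]}.$$

\begin{lemma}\label{lem3}
We have $\pr R\,\xi=\pr p_{\out}\,c\,p_{\inn}^{-1}\xi$.
\end{lemma}

\begin{proof}
We follow the path
$$\log w_1=-\pi u-2\pi it_1,\qquad \log w_2=\pi u-2\pi it_2,\qquad u\in\bR .$$
On it $w_2/w_1=z$ and $\arg w_1-\arg w_2=2\pi\eta$. Consider a vector of total weight $\mu-\lambda$ with bottom value $b_\sigma$ and top value $b_{\sigma'}$. Expanding the squares in the definition of $\Delta$ shows that on this vector
\begin{equation}\label{eq_Gamma}
\Gamma_-=\Delta_\sigma-\tfrac12(\Delta_\lambda+\Delta_\mu),\qquad \Gamma_+=\tfrac12(\Delta_\lambda+\Delta_\mu)-\Delta_{\sigma'} .
\end{equation}

\emph{Step 1: $u<0$.} Insert the projections onto the spaces $\hat V_\nu\{\beta\}$ between the two intertwiners in $F_\xi$. This gives
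\begin{equation}\label{eq_exp}
F_\xi=w_1^{\Delta_\lambda-\Delta_\nu}\,w_2^{\Delta_\nu-\Delta_\mu}\sum_{\beta=[\alpha,n]}z^n\psi_\beta .
\end{equation}
Here $\psi_0=\xi$, the vector $\psi_\beta$ has bottom value $b_{\nu-\alpha}$, and $\psi_\beta=0$ whenever $\hat V_\nu\{\beta\}=0$.

Now insert the operator of (F1)\,i) as well. Using \eqref{eq_int}, move $x_j\zeta^{n'}$ to the right and $x^j\zeta^{-n'}$ to the left, where they meet the highest weight vector and covector and give zero. What remains is $-w_2^{n'}x_j$ acting on $V_{\gamma_2}$ and $w_1^{-n'}x^j$ acting on $V_{\gamma_1}$. Hence
\begin{equation}\label{eq_rec}
\kappa\,d_\nu(\beta)\,\psi_\beta=-\sum_{\beta'=[\alpha',n']>0}\Omega_{\alpha'}\,\psi_{\beta-\beta'} .
\end{equation}
By (F1)\,ii), this recursion and the vanishing condition determine all $\psi_\beta$ from $\psi_0$. The vectors
$$\sum_{m}\ \sum_{\beta_1+\dots+\beta_m=\beta}\frac{(-\hbar)^m}{d_1\cdots d_m}\,\Omega_{\alpha_m}\cdots\Omega_{\alpha_1}\xi$$
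satisfy the vanishing condition by Lemma \ref{lem2}. They satisfy \eqref{eq_rec}, as one sees by removing the last rung. So they are the $\psi_\beta$. Comparing \eqref{eq_exp} with \eqref{eq_in} and using \eqref{eq_Gamma}, we obtain
$$F_{p_{\inn}^{-1}\xi}=e^{2\pi u\Gamma_-}f(u),\qquad f(u):=U(u,-\infty)\xi .$$

\emph{Step 2: passing the double point.} By Lemmas \ref{lem1} and \ref{lem2}, $f$ is a limit of solutions of $f'=Cf$, so it extends to a solution on $\bR$. The function $e^{2\pi u\Gamma_{\sgn u}}f(u)$ solves \eqref{eq_KZ} and is therefore real-analytic. By (F3),
$$e^{2\pi u\Gamma_+}f(u)=F'_{c\,p_{\inn}^{-1}\xi}\qquad\text{for }u>0 .$$

\emph{Step 3: $u\to\infty$.} Let $\xi'$ lie in the summand $\nu'$ of $H^{\out}$. Expand $F'_{\xi'}$ as in \eqref{eq_exp} and use \eqref{eq_Gamma}. This gives
$$e^{-2\pi u\Gamma_+}F'_{\xi'}=p_{\out}\sum_{\beta=[\alpha,n]}e^{-2\pi(u\,d_{\nu'}(\beta)-in\eta)}\psi'_\beta ,$$
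where $p_{\out}$ is the scalar belonging to $\nu'$, $\psi'_0=\xi'$, and $\psi'_\beta=0$ whenever $\hat V_{\nu'}\{\beta\}=0$. The series converges absolutely for $u>0$. By (F1)\,ii) its sum tends to $p_{\out}\xi'$ as $u\to\infty$. Hence $f(u)\to p_{\out}\,c\,p_{\inn}^{-1}\xi$. Finally, $\pr R\,\xi=\lim_{\ell\to\infty}\pr U(\ell,1)f(1)=\lim_{\ell\to\infty}\pr f(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By (F2), the traces defining $I^{\adm}(\vf)$ and $|X_L|^\vf$ are taken on the same space. Set $\Delta(e):=\Delta_{\vf(Y^+_e)}-\Delta_{\vf(Y^-_e)}$. Since $\omega_e=\kappa(B(Y^+_e)-B(Y^-_e))$, the edge factor in \eqref{eq_I} is $e^{2\pi ih_e\Delta(e)}$.

By Lemma \ref{lem3}, $R_x$ equals $c_x$ times a scalar. This scalar has one factor $e^{2\pi it_{\rm start}(e)\Delta(e)}$ for each edge leaving $x$ and one factor $e^{-2\pi it_{\rm end}(e)\Delta(e)}$ for each edge entering $x$. By \eqref{eq_ne} and \eqref{eq_dim}, the factors belonging to an edge $e$ multiply to
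$$e^{2\pi in_e\Delta(e)}=\bigl(v_{\vf(Y^+_e)}/v_{\vf(Y^-_e)}\bigr)^{n_e}.$$
Moreover, \eqref{eq_dim} and $\sum_Y\ind(Y)=2-2g$ give
$$\prod_Y\delta(b_{\vf(Y)})^{\ind(Y)}=K^{2-2g}\prod_Y(\dim\vf(Y))^{\ind(Y)} .$$
Comparison with \eqref{eq_shadow} finishes the proof.
\end{proof}

\begin{example}
Let $G=SU(2)$ with positive root $\alpha$, and let both colors be two-dimensional. Take $b^+=b^-=b_\lambda$ with $\lambda,\lambda+\alpha/2\in\Lambda^k_+$, and set $y:=(\alpha,b_\lambda)$. Consider the entry of $R$ whose bottom and top values are both $b_{\lambda+\alpha/2}$. To first order in $\hbar$ it is the Fourier series of the unregularized propagator,
$$-\hbar\sum_{n\in\bZ}\frac{e^{-2\pi in\eta}}{y+n}=-e^{2\pi iy(\eta-1/2)}\,\frac{\pi\hbar}{\sin\pi y}.$$
By Lemma \ref{lem3} and the Temperley-Lieb form of the braiding, the sum of all ladders is
$$-e^{\pi i(2y+\hbar)(\eta-1/2)}\,\frac{\sin\pi\hbar}{\sin\pi y}.$$
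\end{example}

\section{A quantum Racah formula for link diagrams}
\label{sec6}

We now turn to the weights $I_a$, which involve no admissibility condition. At a lattice point $b$ they need not be finite, even if $B$ is regular, because the denominators $d_j$ can vanish. So we add them up first and evaluate afterwards.

For an area coloring $\vf$ let $\cA_\vf$ be the set of all $a\in\cA$ such that
$$b_{\vf(Y_0)}+a(Y)/\kappa\in\cW_{\aff}\,b_{\vf(Y)}\qquad\text{for every face }Y.$$
As $\vf$ varies, the pairs $(b_{\vf(Y_0)},a)$ with $a\in\cA_\vf$ run once through the step functions with values in $\ct_{reg}\cap\frac1\kappa\Lambda$, with $B(Y_0)\in P$, and with jumps as in Sec.\ \ref{subsec4.3}.

\begin{theorem}\label{thm2}
Assume that $H_1(D;\bZ)\to H_1(\Sigma;\bZ)$ is zero. For every area coloring $\vf$, the meromorphic function $\sum_{a\in\cA_\vf}I_a(b,1/\kappa)$ is holomorphic at $b=b_{\vf(Y_0)}$, and
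\begin{equation}\label{eq_racah}
\Bigl[\,\sum_{a\in\cA_\vf}I_a(b,1/\kappa)\Bigr]_{b=b_{\vf(Y_0)}}=K^{2-2g}\,|X_L|^\vf .
\end{equation}
\end{theorem}

The hypothesis holds for every link in $S^2\times S^1$. Without double points it says that each loop is null-homologous, and by Remark \ref{rem1} the sum of \eqref{eq_racah} over $\vf$ is then literally \eqref{eq_old}. For a single circle in $S^2$, Eq.\ \eqref{eq_racah} is the quantum Racah formula
$$N^\mu_{\gamma\lambda}=\sum_{\tau\in\cW_{\aff}}\sgn(\tau)\,m_\gamma\bigl(\kappa(\tau b_\mu-b_\lambda)\bigr).$$

We first prove two lemmas in which $\Sigma=S^2$. In both, $f=(f_Y)$ is a family of complex linear combinations of characters, one for each face.

\begin{lemma}\label{lem4}
There is an entire function $T_f$ on $\ct_\bC\times\bC$ with the following property. For every level $k$ such that $\Lambda^k_+$ contains the colors of $L$, and for every $\lambda\in\Lambda^k_+$,
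\begin{equation}\label{eq_partial}
\sum_{\vf:\ \vf(Y_0)=\lambda}|X_L|^\vf\prod_Yf_Y(b_{\vf(Y)})=(\dim\lambda)^2\,T_f(b_\lambda,1/\kappa).
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may assume that each $f_Y$ is a character. Let $\tilde L$ be $L$ together with a vertical loop of color $f_Y$ over each face $Y$. Remove from $Y_0$ a small disc which misses these loops. Then $\tilde L$ lies in a solid torus, which we place in $S^3$ in the standard way. Let $O$ be the core of the complementary solid torus, oriented so that it links the fibres positively, and write $O_\lambda$ when it has color $\lambda$.

The manifold $S^2\times S^1$ arises by $0$-surgery on $O$. Denote the left-hand side of \eqref{eq_partial} by $X(\lambda)$. The surgery formula, Sec.\ \ref{subsec3.2} and (F4) give
$$\sum_\lambda X(\lambda)=\sum_\lambda\dim\lambda\;J(\tilde L\cup O_\lambda;1/\kappa).$$
(The constant is fixed by the empty link.) Add one more vertical loop, of color $\gamma\in\Lambda^k_+$, over the removed disc. This loop is a meridian of $O$, so on both sides it multiplies the term $\lambda$ by $\chi_\gamma(b_\lambda)$. The matrix $(\chi_\gamma(b_\lambda))$ is invertible by modularity. Therefore
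\begin{equation}\label{eq_XJ}
X(\lambda)=\dim\lambda\;J(\tilde L\cup O_\lambda;1/\kappa).
\end{equation}

Cutting the first solid torus along a meridian disc turns $\tilde L$ into a tangle. Its operator $\Theta(\hbar)$ is an endomorphism of a tensor product $\mathbb V$ of modules and their duals. Set
$$T_f(b,\hbar):=\Tr_{\mathbb V}\bigl(\Theta(\hbar)\exp(b)\bigr).$$
This function is entire by (F4). For irrational $\hbar$ we have $\mathbb V=\bigoplus_\nu V_\nu\otimes M_\nu$. So $\tilde L$ may be replaced by the core of the solid torus with the color $\sum_\nu\Tr(\Theta|M_\nu)\chi_\nu=T_f(\cdot,\hbar)$. The formula for the Hopf link gives
$$J(\tilde L\cup O_\lambda;\hbar)=\chi_\lambda(\hbar\rho)\,T_f(\hbar(\lambda+\rho),\hbar).$$
By continuity this also holds at $\hbar=1/\kappa$, where $\chi_\lambda(\hbar\rho)=\dim\lambda$. Now use \eqref{eq_XJ}.
\end{proof}

\begin{lemma}\label{lem5}
As meromorphic functions on $\ct_\bC\times\bC$,
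\begin{equation}\label{eq_entire}
\sum_{a\in\cA}I_a(b,\hbar)\prod_Yf_Y(b+\hbar a(Y))=\delta(b)^2\,T_f(b,\hbar).
\end{equation}
In particular, the left-hand side is entire.
\end{lemma}

\begin{proof}
Let $\Xi$ be the difference of the two sides, and fix $b^*\in P$. Near $(b^*,0)$ all denominators $d_j,d'_j$ have positive real part and no factor $\delta(B(Y))$ vanishes. So $\Xi$ is holomorphic there.

Take a large level $k'$, with shifted level $\kappa'$, and a point $b\in\frac1{\kappa'}\Lambda$ near $b^*$. Then every $B=b+a/\kappa'$ takes values in a fixed compact subset of $P$, so it comes from an area coloring $\vf$ of level $k'$. The exponents $\lambda_i+1$ in \eqref{eq_adm} grow linearly with $\kappa'$, so all weight vectors are admissible and $I_a(b,1/\kappa')=I^{\adm}(\vf)$. Area colorings with the same value on $Y_0$ which do not arise in this way have weight zero.

Theorem \ref{thm1}, Finkelberg's equivalence and Lemma \ref{lem4}, all at level $k'$, together with \eqref{eq_dim}, now give $\Xi(b,1/\kappa')=0$.

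Suppose $\Xi\neq0$, and write $\Xi=\hbar^m\Xi_1$ near $(b^*,0)$ with $\Xi_1(\cdot,0)\not\equiv0$. Then $\Xi_1$ vanishes at all the points $(b,1/\kappa')$ above. These accumulate at every $(b,0)$ with $b\in\ct$ near $b^*$. Hence $\Xi_1(\cdot,0)\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: reduction to the sphere.} By hypothesis, every simple closed curve in a regular neighborhood of $D$ separates $\Sigma$. So the components of this neighborhood are planar, and they are glued to the faces in the pattern of a tree. Let $g_Y$ be the genus of the face $Y$. Removing the handles from all faces gives a link $L^0$ in $S^2\times S^1$ with the same diagram, and $\sum_Yg_Y=g$.

The index of $Y$ increases by $2g_Y$ and nothing else changes. Writing $I^0_a$ for the weights of $L^0$, we get
\begin{equation}\label{eq_red}
I_a=I^0_a\prod_Y\delta(B(Y))^{-2g_Y},\qquad
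K^{2-2g}|X_L|^\vf=K^2|X_{L^0}|^\vf\prod_Y\delta(b_{\vf(Y)})^{-2g_Y}.
\end{equation}

\emph{Step 2: isolating $\cA_\vf$.} Set $\hbar=1/\kappa$ and $\lambda=\vf(Y_0)$. Let $\mathcal O$ be the ring of holomorphic germs in $b$ at $b_\lambda$, with maximal ideal $\mathfrak m$. Choose $0\neq Q\in\mathcal O$ such that all $QI^0_a$ lie in $\mathcal O$. Let $M\geq1$.

The image of $\frac1\kappa\Lambda$ in the maximal torus is finite and $\cW$-invariant, and $\delta^2$ is $\cW_{\aff}$-invariant. By Hermite interpolation with Laurent polynomials, followed by averaging over $\cW$, there are linear combinations of characters $f_Y$ such that
\begin{itemize}
\item $f_Y-\delta^{-2g_Y}$ vanishes to order $M$ at each point of $\cW_{\aff}\,b_{\vf(Y)}$,
\item $f_Y$ vanishes to order $M$ at every other point of $\frac1\kappa\Lambda$.
\end{itemize}
Let $Z_M(b)$ be the left-hand side of \eqref{eq_entire} for $L^0$ and this family, at $\hbar=1/\kappa$. It is holomorphic by Lemma \ref{lem5}, and $Z_M(b_\lambda)$ is $K^2$ times the left-hand side of \eqref{eq_partial} for $L^0$. Only the coloring $\vf$ contributes to that sum. So \eqref{eq_red} gives
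$$Z_M(b_\lambda)=K^{2-2g}|X_L|^\vf .$$

Let $Z:=\sum_{a\in\cA_\vf}I_a$. For $a\notin\cA_\vf$, the product $\prod_Yf_Y(B(Y))$ lies in $\mathfrak m^M$. For $a\in\cA_\vf$, it is congruent to $\prod_Y\delta(B(Y))^{-2g_Y}$ modulo $\mathfrak m^M$. Hence
\begin{equation}\label{eq_cong}
QZ-QZ_M\in\mathfrak m^M .
\end{equation}

\emph{Step 3: cancellation of the poles.} By \eqref{eq_cong}, $QZ\in Q\mathcal O+\mathfrak m^M$ for every $M$. Krull's intersection theorem gives $QZ\in Q\mathcal O$, so $Z$ is holomorphic at $b_\lambda$. Once $M$ exceeds the order of vanishing of $Q$, Eq.\ \eqref{eq_cong} forces $Z(b_\lambda)=Z_M(b_\lambda)$. This is \eqref{eq_racah}.
\end{proof}

\begin{example}\label{ex3}
Let $G=SU(2)$ and $k\geq2$, and let $\Sigma$ be a torus. Let $L\subset\Sigma\times\{0\}$ be a non-separating Jordan curve of color $\gamma$. There is one face, so $\cA$ has at most one element, and its weight is $m_\gamma(0)$. This weight equals $1$ both for the trivial and for the adjoint color. But $|X_L|=\sum_\lambda N^\lambda_{\gamma\lambda}$ equals $k+1$ in the first case and $k-1$ in the second.

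So no formula in terms of the $I_a$ alone can hold for all links. In Theorem \ref{thm1} the admissibility condition removes the two offending terms, $\lambda_1=0$ and $\lambda_0=0$.
\end{example}

\section{Outlook}
\label{sec7}

Theorem \ref{thm1} extends the state sum identity of \cite{dHH} to all links in $\Sigma\times S^1$, with the $6j$-symbols arising as sums of Wick diagrams. Two questions are left open.

The first is to obtain \eqref{eq_St} from a rigorously constructed functional integral, as envisaged in \cite{Ha10}. In particular, it would be good to know whether the continuum or simplicial regularizations used there lead to the operator \eqref{eq_R}.

The second is to find an alternating formula like \eqref{eq_racah} for all diagrams. If every component of $D$ has a planar neighborhood, then $|X_L|^\vf$ is a product of powers of quantum dimensions and of weights of diagrams on the sphere, and Theorem \ref{thm2} applies to each of the latter. For components of positive genus we have only the formula of Theorem \ref{thm1}.

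\end{document}
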